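\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}

\title{An elementary proof of identifiability for nonparametric translation hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcounter{hypH}
\newenvironment{hypH}{\refstepcounter{hypH}\begin{itemize}
\item[\textbf{H\arabic{hypH}}]}{\end{itemize}}

\begin{document}

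\maketitle

\begin{abstract}
This paper revisits a theorem of Gassiat, Le Corff and Leh\'ericy: a light-tailed Markov chain satisfying a dependency condition can be identified, up to translation, from observations corrupted by additive noise of arbitrary unknown distribution. We give a short proof in which Hadamard's factorization theorem, and the multivariate analysis that follows it, are replaced by one application of Cauchy's inequality. The proof works under a slightly weaker tail assumption. An explicit example shows that this assumption cannot be relaxed to a Gaussian bound, even for real valued chains.
\end{abstract}

\section{Introduction}

This paper deals with observations of the form
\begin{equation}
\label{eq:model}
Y_i = X_i+\varepsilon_i\,,\qquad i\geq 1\,,
\end{equation}
where the signal $(X_i)_{i\geq1}$ is a stationary Markov chain in $\R^d$ and the noise $(\varepsilon_i)_{i\geq1}$ is an i.i.d.\ sequence independent of the signal. Nothing is known about the law of $\varepsilon_1$. The main result of \citet{GLL20}, their Theorem~1, states that the laws of the signal and of the noise are nevertheless determined up to translation, provided that the Laplace transform of $X_1$ has growth order less than $2$ and that $(X_1,X_2)$ satisfies a dependency condition. Our objective is to prove this theorem in full with the first tools of complex analysis only.

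The result goes back to \citet{GR16}, who treated real signals with finitely many values. They eliminated the noise from the characteristic function of $(Y_1,Y_2)$, deduced that the transforms of two candidate signals have the same zeros, and concluded by Hadamard's factorization theorem. To reach general state spaces, \citet{GLL20} apply Hadamard's theorem to each of the $d$ coordinates. They then show that the resulting exponents form a single polynomial in $d$ variables, rule out its mixed terms by a lower bound on the Laplace transform, and check that the remaining coefficients are real. Later extensions build on this proof: see \citet{GLL22} for signals made of two dependent blocks and \citet{HLL21} for heavier tailed signals with no Gaussian component. Applications to the estimation of supports are given in \citet{CGL23}.

In this paper, we keep the elimination of the noise and the idea of comparing zeros, both due to \citet{GR16}, and we replace the rest. The key remark is that if two entire functions $p$ and $q$ have the same zeros with the same multiplicities, then
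\[
\big(q^{1/n}-p^{1/n}\big)^n
\]
makes sense as an entire function, although $p^{1/n}$ and $q^{1/n}$ in general do not. It is bounded by $2^n\max(|p|,|q|)$, and it vanishes at the origin to $n$ times the order of $q-p$. For centered signals that order is at least $2$, and Cauchy's inequality forces $p=q$. None of the ingredients of Hadamard's theorem is needed (Jensen's formula, canonical products and their lower bounds, control of an analytic function by its real part), and the argument is the same in every dimension.

Section~\ref{sec:ident} states the theorem, discusses its assumptions and outlines the proof. Section~\ref{sec:discussion} contains concluding remarks. The complete proof is in Appendix~\ref{app:main}. Appendix~\ref{app:example}, which is independent of it, constructs the example showing that the tail assumption is sharp. Statements of \citet{GLL20} are numbered as in the arXiv version.

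\section{Identifiability Theorem}
\label{sec:ident}

Only two consecutive observations are used. Let $R$ be the law of $(X_1,X_2)$, a probability measure on $\R^d\times\R^d$ whose two marginals are equal to the same measure $\mu$, and let $P$ be the law of $\varepsilon_1$. The law of $(Y_1,Y_2)$ is then $R*(P\otimes P)$. When $\mu$ has a finite Laplace transform on $\R^d$, so does $R$ on $\R^{2d}$ by the Cauchy--Schwarz inequality, and
\[
\Phi_R(z,w)=\int \exp\big(z^Tx_1+w^Tx_2\big)\,R(\rmd x_1,\rmd x_2)
\]
is an entire function on $\C^d\times\C^d$. We work under two assumptions, the first of which is that of \citet{GLL20}.

\begin{hypH}
\label{hyp:dep}
For every $z_0\in\C^d$, at least one of the functions $\Phi_R(z_0,\cdot)$ and $\Phi_R(\cdot,z_0)$ is not identically zero.
\end{hypH}
\begin{hypH}
\label{hyp:tail}
For every $\delta>0$, there exists $A>0$ such that $\int \rme^{u^Tx}\mu(\rmd x)\leq A\rme^{\delta\|u\|^2}$ for all $u\in\R^d$.
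\end{hypH}

We say that $(R,P)$ and $(\tilde R,\tilde P)$ are \emph{equal up to translation} if, for some $m\in\R^d$, the measure $\tilde R$ is the law of $(X_1-m,X_2-m)$ and $\tilde P$ is the law of $\varepsilon_1+m$.

\begin{theo}
\label{th:main}
Let $R$ and $\tilde R$ be probability measures on $\R^d\times\R^d$, each having two equal marginals and satisfying H\ref{hyp:dep} and H\ref{hyp:tail}. Let $P$ and $\tilde P$ be arbitrary probability measures on $\R^d$. If $R*(P\otimes P)=\tilde R*(\tilde P\otimes\tilde P)$, then $(R,P)$ and $(\tilde R,\tilde P)$ are equal up to translation.
\end{theo}

For a transition kernel $K$ with a unique stationary distribution $\mu_K$, write $R_K(\rmd x_1,\rmd x_2)=\mu_K(\rmd x_1)K(x_1,\rmd x_2)$, and let $\po_{K,P}$ be the law of $(Y_i)_{i\geq1}$ in \eqref{eq:model}. For $\rho>0$, let $\M_\rho$ be the set of probability measures whose Laplace transform is at most $A\exp(B\|u\|^\rho)$ on $\R^d$ for some constants $A,B>0$. If $\rho<2$, the function $B\|u\|^\rho-\delta\|u\|^2$ is bounded above for every $\delta>0$, so every element of $\M_\rho$ satisfies H\ref{hyp:tail}. Theorem~\ref{th:main} therefore contains the original statement.

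\begin{cor}[\citealp{GLL20}, Theorem~1]
\label{cor:hmm}
Let $K$ and $\tilde K$ be transition kernels on $\R^d$ with unique stationary distributions, both in $\M_\rho$ for some $\rho<2$, and such that $R_K$ and $R_{\tilde K}$ satisfy H\ref{hyp:dep}. If $\po_{K,P}=\po_{\tilde K,\tilde P}$, then $(R_K,P)$ and $(R_{\tilde K},\tilde P)$ are equal up to translation.
\end{cor}

\bigskip\noindent
\emph{Comments on the assumptions.}
\begin{enumerate}[i)]
\item Theorem~\ref{th:main} requires no density, no moment of the noise and no condition on the zeros of its characteristic function. The Markov property plays no role, so that Corollary~1 of \citet{GLL20}, on hidden regression models, is covered as well.

\item In H\ref{hyp:tail}, ``for every $\delta$'' cannot be replaced by ``for some $\delta$'', and Corollary~\ref{cor:hmm} fails for $\rho=2$.

\begin{prop}
\label{prop:example}
There exist transition kernels $K$ and $\tilde K$ on $\R$, with Lebesgue densities and unique stationary distributions in $\M_2$, such that $R_K$ and $R_{\tilde K}$ satisfy H\ref{hyp:dep}, neither stationary chain is i.i.d., and
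\[
\po_{K,\mathcal N(0,1)}=\po_{\tilde K,\delta_0}\,.
\]
\end{prop}

Theorem~2 of \citet{GLL20} asserts that, for real valued chains with transition densities, identifiability extends to $\rho<3$. Since $\mathcal N(0,1)$ is not a translate of $\delta_0$, Proposition~\ref{prop:example} shows that this extension does not hold as stated; see the end of Appendix~\ref{app:example}. Their main theorem is not affected. Neither is the result of \citet{HLL21} for $\rho<3$, which excludes Gaussian components.
\end{enumerate}

\bigskip\noindent
\emph{Outline of the proof.}
Center both signals, write $F=\Phi_R$ and $G=\Phi_{\tilde R}$, and let $f$ and $g$ be the Laplace transforms of their marginals. Eliminating the noise gives
\begin{equation}
\label{eq:key}
F(z,w)\,g(z)\,g(w)=G(z,w)\,f(z)\,f(w)\,,\qquad z,w\in\C^d\,.
\end{equation}
It remains to see that $f=g$, which is done on each complex line through the origin.
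\begin{enumerate}[i)]
\item For a suitable fixed $w$, which exists by H\ref{hyp:dep}, equation \eqref{eq:key} expresses $g/f$ near any given point as a fraction with a nonvanishing denominator. Thus $g/f$ has no poles, and by symmetry no zeros.

\item Cauchy's inequality bounds the Taylor coefficients of $g-f$ by the maximum modulus of $f$ and $g$. When $g/f$ has neither zeros nor poles, the first nonzero coefficient is in fact bounded by the \emph{logarithm} of this maximum.

\begin{lem}
\label{lem:cauchy}
Let $p$ and $q$ be entire functions on $\C$ with $p(0)=q(0)=1$, such that $q/p$ has neither zeros nor poles. Suppose that $q(\lambda)-p(\lambda)=c\lambda^k+O(\lambda^{k+1})$ at the origin, with $k\geq1$. Then, for all $r>0$,
\[
|c|\,r^k\leq 2\rme\,\big(1+\log M(r)\big)\,,\qquad\text{where}\quad M(r)=\max_{|\lambda|=r}\max\big(|p(\lambda)|,|q(\lambda)|\big)\,.
\]
\end{lem}

Centering gives $k\geq2$ and H\ref{hyp:tail} gives $\log M(r)=o(r^2)$, so that $c=0$.
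\end{enumerate}

\section{Discussion}
\label{sec:discussion}

The qualitative consequence of Lemma~\ref{lem:cauchy} is classical, since for functions of order less than $2$ it follows from Hadamard's theorem \citep[Chapter~5, Theorem~5.1]{SS03}. What we propose is a direct route to it. Applying Cauchy's inequality to an auxiliary function with a zero of high order is a standard device, familiar from transcendence theory; we do not know of an earlier use of the particular function employed here.

The proof also yields the identifiability theorem of \citet{GLL22}, in which the two blocks may have different dimensions, marginals and noise laws. Equation \eqref{eq:key} becomes $F(z,w)G(z,0)G(0,w)=G(z,w)F(z,0)F(0,w)$. That theorem assumes that neither of the two partial functions in H\ref{hyp:dep} is ever identically zero, so Steps~2 and~3 below apply to each block separately, and Step~4 is unchanged.

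Finally, the consistency theorems of \citet{GLL20} are not reproved here. The identifiability statements they rely on are Theorem~\ref{th:main} and the fact, established in Steps~2 to~4, that \eqref{eq:key} determines the law of the signal up to translation. They do not use the extension to $\rho<3$.

\appendix

\section{Proof of Theorem~\ref{th:main} and Lemma~\ref{lem:cauchy}}
\label{app:main}

Three textbook facts are used.
\begin{enumerate}[(a)]
\item An entire function on $\C^\ell$ which is not identically zero is nonzero on a dense open subset of $i\R^\ell$. (If it vanishes on a nonempty open subset of $i\R^\ell$, all its Taylor coefficients at a point of that subset are zero.) In particular, the product of two such functions is not identically zero.
\item An entire function $h$ on $\C$ with no zeros and with $h(0)=1$ equals $\rme^S$, where $S$ is the primitive of $h'/h$ vanishing at $0$.
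\item Cauchy's inequality: if $D(\lambda)=\sum_j d_j\lambda^j$ is entire, then $|d_j|r^j\leq\max_{|\lambda|=r}|D(\lambda)|$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:main}}

Replacing $(X_i,\varepsilon_i)$ by $(X_i-m,\varepsilon_i+m)$ does not change the observations. It multiplies $\Phi_R$ by $\rme^{-m^T(z+w)}$, which preserves H\ref{hyp:dep} and H\ref{hyp:tail}. We may therefore assume that $R$ and $\tilde R$ are centered, and we show that $R=\tilde R$ and $P=\tilde P$. Put $F=\Phi_R$, $G=\Phi_{\tilde R}$, $f=F(\cdot,0)=F(0,\cdot)$ and $g=G(\cdot,0)=G(0,\cdot)$. Then $f(0)=g(0)=1$ and $\nabla f(0)=\nabla g(0)=0$.

\medskip\noindent
\emph{Step 1: elimination of the noise.}
Let $\phi$ and $\tilde\phi$ be the characteristic functions of $P$ and $\tilde P$. The characteristic functions of $(Y_1,Y_2)$ and of $Y_1$ give, for $s,t\in\R^d$,
\begin{equation}
\label{eq:cf}
F(is,it)\phi(s)\phi(t)=G(is,it)\tilde\phi(s)\tilde\phi(t)\,,\qquad f(is)\phi(s)=g(is)\tilde\phi(s)\,.
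\end{equation}
Multiply the first equality by $g(is)g(it)$, use the second at $s$ and at $t$, and divide by $\phi(s)\phi(t)$, which is nonzero near the origin. This proves \eqref{eq:key} at $(z,w)=(is,it)$ for small $s$ and $t$, hence everywhere by (a).

\medskip\noindent
\emph{Step 2: no zeros and no poles.}
Fix $v\in\C^d$ and set $p(\lambda)=f(\lambda v)$ and $q(\lambda)=g(\lambda v)$ for $\lambda\in\C$. Let $\lambda_0\in\C$. Equation \eqref{eq:key} is preserved when the two arguments of both $F$ and $G$ are exchanged, so by H\ref{hyp:dep} we may suppose that $F(\lambda_0v,\cdot)$ is not identically zero. By (a), there exists $w$ with $F(\lambda_0v,w)g(w)\neq0$. For this $w$, \eqref{eq:key} gives the equality of meromorphic functions
\[
\frac{q(\lambda)}{p(\lambda)}=\frac{G(\lambda v,w)\,f(w)}{F(\lambda v,w)\,g(w)}\,,
\]
whose right hand side is holomorphic near $\lambda_0$. Thus $q/p$ has no poles. Exchanging $R$ and $\tilde R$ shows that it has no zeros.

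\medskip\noindent
\emph{Step 3: $f=g$.}
Suppose that $p\neq q$. Since $p(0)=q(0)$ and $p'(0)=q'(0)$, we have $q(\lambda)-p(\lambda)=c\lambda^k+O(\lambda^{k+1})$ with $c\neq0$ and $k\geq2$. Since $|f(z)|\leq f(\operatorname{Re}z)$ and $|g(z)|\leq g(\operatorname{Re}z)$, H\ref{hyp:tail} gives $\log M(r)=o(r^2)$ as $r\to\infty$. Lemma~\ref{lem:cauchy} then yields $|c|r^k=o(r^2)$, a contradiction. Hence $f(v)=p(1)=q(1)=g(v)$, and $v$ was arbitrary.

\medskip\noindent
\emph{Step 4: conclusion.}
Now \eqref{eq:key} reads $(F-G)(z,w)f(z)f(w)=0$, so $F=G$ by (a), and $R=\tilde R$. By \eqref{eq:cf}, $\phi(s)=\tilde\phi(s)$ whenever $f(is)\neq0$. Such points $s$ are dense by (a), so $\phi=\tilde\phi$ by continuity, and $P=\tilde P$. \qed

\subsection{Proof of Lemma~\ref{lem:cauchy}}

By (b), $q=p\,\rme^S$ with $S$ entire and $S(0)=0$. Since $\rme^S-1=(q-p)/p$, we have $S(\lambda)=c\lambda^k+O(\lambda^{k+1})$. For an integer $n\geq1$, consider the entire function
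\[
D=p\,\big(\rme^{S/n}-1\big)^n\,.
\]
Its coefficient of $\lambda^{kn}$ is $(c/n)^n$, and
\[
|D|\leq |p|\,\Big(2\max\big(1,|\rme^{S/n}|\big)\Big)^n=2^n\max\big(|p|,|q|\big)\,.
\]
By (c), $(|c|/n)^n\,r^{kn}\leq2^nM(r)$, that is,
\[
|c|\,r^k\leq 2n\,M(r)^{1/n}\,.
\]
Since $M(r)\geq|p(0)|=1$, we may take $n=1+\lfloor\log M(r)\rfloor$, for which $M(r)^{1/n}\leq\rme$. \qed

\section{Proof of Proposition~\ref{prop:example}}
\label{app:example}

We construct a Markov chain which remains Markov after standard Gaussian noise is added. For finite chains, the question of when a hidden Markov process is itself Markov is studied in \citet{Spr01}.

\medskip\noindent
\emph{The kernels.}
Write $U(x)=\lfloor x\rfloor$ and $V(x)=x-\lfloor x\rfloor$. Let $\mu$ be the probability measure with density $\rme^{U(x)V(x)-1}$ on $[0,2)$, and put $a=U-\int U\rmd\mu$ and $b=V-\int V\rmd\mu$. Then $|a|\leq1-1/\rme$ on $[0,2)$ and $|b|\leq1$ on $\R$.

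Let $\tilde\mu=\mu*\mathcal N(0,1)$ be the law of $X+\eta$, where $X\sim\mu$ and $\eta\sim\mathcal N(0,1)$ are independent. Let $\pi_y$ be the conditional law of $X$ given $X+\eta=y$, and put $\tilde a(y)=\int a\,\rmd\pi_y$ and $\tilde b(y)=\int b\,\rmd\pi_y$. These functions are centered under $\tilde\mu$ and obey the same bounds as $a$ and $b$. Define
\[
K(x,\rmd x')=\big(1+b(x)a(x')\big)\mu(\rmd x')\,,\qquad
\tilde K(y,\rmd y')=\big(1+\tilde b(y)\tilde a(y')\big)\tilde\mu(\rmd y')\,.
\]
By the centering and the bounds, these are transition kernels with stationary distributions $\mu$ and $\tilde\mu$, and $K(x,\cdot)\geq\mu/\rme$ and $\tilde K(y,\cdot)\geq\tilde\mu/\rme$. The stationary distributions are thus unique by Doeblin's criterion. Both kernels have Lebesgue densities, and both Laplace transforms are at most $\rme^{2|u|+u^2/2}\leq\rme^{2+u^2}$, so that $\mu,\tilde\mu\in\M_2$.

\medskip\noindent
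\emph{The observations have the same law.}
In the coordinates $(u,v)=(U(x),V(x))\in\{0,1\}\times[0,1)$, the density of $\pi_y$ is proportional to
\[
\rme^{uv}\,\rme^{-(y-u-v)^2/2}=\rme^{-y^2/2}\;\rme^{yu-u^2/2}\;\rme^{yv-v^2/2}\,.
\]
Hence $a$ and $b$ are independent under $\pi_y$. Under $\po_{K,\mathcal N(0,1)}$, the density of $(Y_1,\dots,Y_n)$ with respect to $\tilde\mu^{\otimes n}$ is
\[
\int\prod_{j=1}^{n-1}\big(1+b(x_j)a(x_{j+1})\big)\,\pi_{y_1}(\rmd x_1)\cdots\pi_{y_n}(\rmd x_n)
=\prod_{j=1}^{n-1}\big(1+\tilde b(y_j)\tilde a(y_{j+1})\big)\,,
\]
because the $2n$ variables $a(x_j)$, $b(x_j)$ are independent and each appears in at most one factor. This is the density of the stationary chain with kernel $\tilde K$. Thus $\po_{K,\mathcal N(0,1)}=\po_{\tilde K,\delta_0}$.

\medskip\noindent
\emph{Dependency.}
Let $f$, $f_a$ and $f_b$ be the Laplace transforms of the nonzero measures $\mu$, $a\mu$ and $b\mu$. Then
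\[
\Phi_{R_K}(z,w)=f(z)f(w)+f_b(z)f_a(w)\,,\qquad \Phi_{R_{\tilde K}}(z,w)=\rme^{(z^2+w^2)/2}\,\Phi_{R_K}(z,w)\,.
\]
As $f_b(z)f_a(w)$ is not identically zero, neither chain is i.i.d. Suppose that $\Phi_{R_K}(\cdot,z_0)$ is identically zero. Taking $z=0$ gives $f(z_0)=0$, and then $f_a(z_0)=0$. It follows that $\rme^{z_0x}$ has zero $\mu$-integral on each of $[0,1)$ and $[1,2)$, that is,
\[
\int_0^1\rme^{z_0v}\,\rmd v=\int_0^1\rme^{(z_0+1)v}\,\rmd v=0\,.
\]
This forces $\rme^{z_0}=\rme^{z_0+1}=1$, which is impossible. Therefore $R_K$ satisfies H\ref{hyp:dep}, and so does $R_{\tilde K}$. \qed

\medskip
Theorem~2 of \citet{GLL20} is derived from their Lemma~1, according to which a chain with a transition density that stays Markov under additive Gaussian noise must be i.i.d. The chain with kernel $K$ is a counterexample to that lemma. The gap in its proof is the step where an identity, in which a variable has already been integrated out, is multiplied by a test function depending on that variable.

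\end{document}
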